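\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\One}{\mathbf 1}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cl}{\mathrm{Cl}_\infty}
\newcommand{\leqs}{\lesssim}
\newcommand{\geqs}{\gtrsim}

\title{An almost sure invariance principle for stretched polymers\\
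in the entire weak disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a polymer in a non-negative i.i.d.\ potential, pulled by a
supercritical force. We prove that, unless the ratio of quenched to annealed
partition functions tends to zero in probability, this ratio converges almost
surely and the polymer satisfies an almost sure invariance principle. Ioffe and
Velenik had proved an almost sure CLT for the endpoint at very weak disorder.
The method also gives an almost sure invariance principle for directed polymers
throughout their weak disorder phase.
\end{abstract}

\section{Introduction and Results}

A directed polymer is the graph of a simple random walk on $\Z^d$, reweighted by
an i.i.d.\ space-time potential. Its normalized partition function is a
martingale, and one speaks of weak disorder when the limit is positive.
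Diffusivity for $d\ge3$ at high temperature goes back to Imbrie and
Spencer~\cite{IS}, and Bolthausen~\cite{Bo} proved an almost sure central limit
theorem (CLT) in the $\bbL_2$ region. Comets and Yoshida~\cite{CY} obtained an
invariance principle in the whole weak disorder phase, with convergence in
probability; Lacoin~\cite{La} found a short proof. This phase is now known to
contain the critical point~\cite{JLcrit}, and a local limit theorem holds
throughout it in the $\bbL_p$ sense~\cite{Jllt,JLllt}. Beyond the $\bbL_2$
region, an almost sure CLT was proved by Junk~\cite{Jstab} for the Brownian
polymer, away from the critical point.

A stretched polymer is an arbitrary nearest-neighbour path in $\Z^{d+1}$ whose
free end is pulled by a force. It may revisit sites, and its partition function
is not a martingale. The annealed ballistic phase was described by Ioffe and
Velenik~\cite{IV08}. In dimensions $d+1\ge4$ and at high temperature, quenched
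and annealed free energies coincide~\cite{Fl,Zy09}, and the ensemble of crossing
walks obeys a CLT in probability~\cite{IV12}. In dimensions two and three the
disorder is strong~\cite{Zy13}. See~\cite{Io} for a survey.

The closest earlier result is Theorem~A of Ioffe and Velenik~\cite{IV13}. It
gives almost sure convergence of the normalized partition function and an almost
sure CLT for the endpoint of the fixed-length polymer. Its hypothesis, very weak
disorder, is a smallness condition that ensures an $\bbL_2$ estimate. The
extension to the whole weak disorder regime is left open there. We prove this
extension, and we prove it for the entire trajectory.

\subsection{Class of Models}

\paragraph{Polymers.}
Let $D=d+1\ge2$. A path $\gamma=(\gamma_0,\dots,\gamma_n)$ is a
nearest-neighbour path in $\Z^D$, started at $0$ unless it appears as a piece of
a longer path. Its length is $|\gamma|=n$ and its extension is
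$X(\gamma)=\gamma_n-\gamma_0$. We write $\gamma[i,j]$ for a sub-path,
$\gamma\gamma'$ for concatenation, and $\varnothing$ for the path of length zero.

\paragraph{Random Environment.}
The variables $V(x)\in[0,\infty]$, $x\in\Z^D$, are i.i.d.\ and non-degenerate,
with $0$ in the support of their law. We fix $\beta>0$ and put
$\psi(x)=e^{-\beta V(x)}\in[0,1]$. Shifts of the environment $\omega$ are denoted
by $\theta_x$. The set $\Cl$ is the union of the infinite components of
$\{V<\infty\}$. Nothing is assumed about moments of $V$ or about the density of
traps.

\paragraph{Weights and Path Measures.}
For $h\in\R^D$, set
\[
q^\omega_h(\gamma)=(2D)^{-|\gamma|}e^{h\cdot X(\gamma)}
\prod_{i=1}^{|\gamma|}\psi(\gamma_i),\qquad
Q_n^\omega(h)=\sum_{|\gamma|=n}q^\omega_h(\gamma),\qquad Q_n(h)=\E Q_n^\omega(h).
\]
The quenched measure on paths of length $n$ is
$\mathbb Q^\omega_{n,h}=q^\omega_h/Q_n^\omega(h)$. By Harris' inequality $Q_n(h)$
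is supermultiplicative, so that
\[
\lambda=\lambda(h)=\lim_n\tfrac1n\log Q_n(h)=\sup_n\tfrac1n\log Q_n(h).
\]
Throughout the paper the force is \emph{supercritical}, that is, $\lambda(h)>0$.
This is also the setting of~\cite{IV13}. Since $e^\lambda\ge Q_1(h)$, it holds
when $|h|$ is large, and also when $h\ne0$ is fixed and $\E\psi(0)$ is close to
$1$.

\begin{definition}
\emph{Weak disorder} holds if $W_n=Q_n^\omega(h)/Q_n(h)$ does not converge to
zero in probability.
\end{definition}

\subsection{The Result}

The function $\lambda$ is smooth near $h$, the vector $v=\nabla\lambda(h)$ is
non-zero, and $\Sigma=\operatorname{Hess}\lambda(h)$ is positive definite
(Lemma~\ref{lem:gap}). For a path of length at least $n$, interpolated linearly,
define $B_n(\gamma)\in C([0,1],\R^D)$ by
\[
B_n(\gamma)(t)=\frac{\gamma_{nt}-ntv}{\sqrt n}.
\]

\begin{bigthm}\label{thm:A}
Assume that $\lambda(h)>0$ and that weak disorder holds. Then $W_n$ converges
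$\PP$-a.s.\ and in $\bbL_1$ to a limit $W_\infty$, which belongs to $\bbL_p$ for
some $p>1$. Moreover, $\PP$-a.s.\ on $\{0\in\Cl\}$:
\begin{itemize}
\item $W_\infty>0$;
\item $\sum_n\mathbb Q^\omega_{n,h}\bigl(|X(\gamma)/n-v|>n^{-1/4}\bigr)<\infty$;
\item the law of $B_n(\gamma)$ under $\mathbb Q^\omega_{n,h}$ converges weakly, in
the uniform topology, to that of Brownian motion with covariance matrix $\Sigma$.
\end{itemize}
\end{bigthm}

Weak disorder is clearly necessary for $W_n$ to have a non-zero limit, so this
hypothesis cannot be relaxed. It holds at very weak disorder, by~\cite{IV13}. The
limit is square-integrable there, but it need not be in general:

\begin{proposition}\label{prop:example}
For every $d\ge3$ there are a bounded potential $V$, a value $\beta>0$ and a
supercritical force $h$ such that weak disorder holds and $\E W_\infty^2=\infty$.
\end{proposition}

Thus Theorem~\ref{thm:A} covers parameters at which the second moment of $W_n$
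diverges. The corresponding result for directed polymers is Theorem~\ref{thm:C}
in Section~\ref{sec:compl}. It upgrades the convergence in~\cite{CY,La} to almost
sure convergence, critical point included, and to our knowledge it is also new.
We do not treat forces with $\lambda(h)=0$, and we do not prove a local limit
theorem.

A few words on the method and its sources. No rate of convergence is available
under our hypothesis, so the Borel--Cantelli estimates of~\cite{IV13} cannot be
used. We show instead that weak disorder makes the overlaps of first-passage
distributions summable, even after two unbounded weights are inserted
(Proposition~\ref{prop:overlap}). This one convergent series controls all scales
at once. The link between overlaps and the logarithm of the partition function
comes from~\cite{CH,CSY}, and the passage from weak disorder to an $\bbL_p$ bound
adapts an argument of Junk~\cite{Jchar}. Martingale expansions of Lipschitz
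functionals along geometric scales are familiar from random walks in random
environment~\cite{BS,BZ}. A comparison between increments of restricted and
unrestricted partition functions also underlies~\cite{La}. The new steps are the
weighted overlap estimate and its use to handle the constraint of fixed length.

\subsection{Renewal Decomposition and Basic Partition Functions}\label{sub:basic}

The symbols $c,C$, and the constants implicit in $\leqs$, $\geqs$, $\asymp$ and
$O(\cdot)$, are deterministic and may depend on $D,\beta,h$ and the law of $V$.
By symmetry we assume $h_1=\max_i|h_i|$. The \emph{level} of $x$ is
$\pi(x)=h\cdot x/h_1$, and the \emph{height} of $\gamma$ is $\pi(X(\gamma))$. A
step changes the level by at most $1$, and $\pi(e_1)=1$. Put
\[
S_t=\{x:t\le\pi(x)<t+1\},\qquad \cA_t=\sigma\{V(x):\pi(x)<t\}.
\]
It is convenient to charge the first vertex of a path rather than the last:
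\[
\kappa(\gamma)=(2D)^{-|\gamma|}e^{h\cdot X(\gamma)-\lambda|\gamma|},\qquad
w^\omega(\gamma)=\kappa(\gamma)\prod_{i=0}^{|\gamma|-1}\psi(\gamma_i),\qquad
w(\gamma)=\E w^\omega(\gamma).
\]
Then $w^\omega\le\kappa$, and
\begin{equation}\label{eq:mass}
\sum\{\kappa(\xi):|\xi|=m,\ \xi\text{ has height at most }a\}\le e^{h_1a-\lambda m}.
\end{equation}
Let $\cX$ be the set of paths of height at most $2$, and let
$g(x)=\sum_{\xi\in\cX,\,X(\xi)=x}\kappa(\xi)$. By~\eqref{eq:mass},
$\bar g=\sum_xg(x)\in[1,\infty)$.

A time $k\in\{0,\dots,|\gamma|\}$ is a \emph{renewal time} of $\gamma$ if
$\pi(\gamma_i)<\pi(\gamma_k)\le\pi(\gamma_j)$ for all $i<k\le j$. The weight $w$
factorizes at renewal times. A path is \emph{forward} if $0$ is a renewal time,
and it is a \emph{bridge} if $|\gamma|$ is one as well. Let $\cN$ be the set of
paths with no renewal time strictly between $0$ and $|\gamma|$. The non-trivial
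bridges in $\cN$ are called \emph{irreducible}, and form the set $\cI$. A path
with at least one renewal time splits uniquely into a left piece from $\cN$, a
string of irreducible bridges, and a right piece from $\cN$.

\begin{lemma}\label{lem:gap}
We have $\sum_{\gamma\in\cN,|\gamma|=n}w(\gamma)\leqs e^{-cn}$, and $w$ is a
probability distribution on $\cI$. If $(X,L)$ are the extension and length of a
sample from it, then $\lambda$ is smooth near $h$,
\[
v=\bE X/\bE L,\qquad \Sigma=\bE[(X-Lv)(X-Lv)^{T}]/\bE L,
\]
$\Sigma$ is positive definite, and $\bar v=\pi(v)\in(0,1]$.
\end{lemma}

This is a half-space version of results in~\cite{IV08}, and we prove it in
Section~\ref{sec:annealed}. Let $\Gamma$, with law $\bP$, be the infinite
concatenation of i.i.d.\ irreducible bridges. Let $\tau_t$ be its first renewal
time at level at least $t$. Define
\[
\dev(\gamma)=\max_i|\gamma_i-\gamma_0-iv|,
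\]
which is subadditive under concatenation. Since $L$ has exponential tails and the
single step $e_1$ belongs to $\cI$, classical renewal theory gives the following.
The process $B_n(\Gamma)$ converges in law to Brownian motion with covariance
$\Sigma$. The delay from time $n$ to the next renewal has exponential tails,
uniformly in $n$. Finally,
\begin{equation}\label{eq:moments}
\begin{gathered}
\bE\dev(\Gamma[0,n])^6\leqs n^3,\qquad
\sum_{|\gamma|=n}w(\gamma)\dev(\gamma)^6\leqs n^3,\\
\bE\tau_t^2\leqs(1+t)^2,\qquad \bE\dev(\Gamma[0,\tau_t])^6\leqs(1+t)^3 .
\end{gathered}
\end{equation}

For $t\ge0$, let $\cC_t$ be the set of \emph{crossings}: paths whose last vertex
is the only one at level at least $t$. The basic partition functions are
\[
U_n[G]=\sum_{|\gamma|=n}w^\omega(\gamma)G(\gamma),\qquad
Z_t(y;G)=\sum_{\eta\in\cC_t,\,X(\eta)=y}w^\omega(\eta)G(\eta),\qquad
Z_t[G]=\sum_yZ_t(y;G).
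\]
We omit $G$ when $G=1$. A superscript $+$ restricts a sum to forward paths. The
variables $Z_t(y;G)$ are $\cA_t$-measurable and vanish unless $y\in S_t$. With
$e$ running over unit steps and $\bar\kappa=\sum_e\kappa(e)$,
\begin{equation}\label{eq:UW}
u_n:=\E U_n=e^{-\lambda n}Q_n(h)\le1,\qquad
W_n=\frac1{\bar\kappa u_n}\sum_e\kappa(e)\,U_n\circ\theta_e .
\end{equation}
By Lemma~\ref{lem:gap} and the renewal theorem, there are $u,u^+\in(0,1]$ with
\begin{equation}\label{eq:renewal}
u_n\to u,\qquad u_n^+:=\E U_n^+=u^++O(e^{-cn}).
\end{equation}

Let $f:C([0,1],\R^D)\to[-\frac12,\frac12]$ be $\frac12$-Lipschitz. We test a
finite path $\zeta$ by prolonging it with $\Gamma$:
\[
\Phi^f_N(\zeta)=\bE f(B_N(\zeta\Gamma))-\bE f(B_N(\Gamma)).
\]
Let $N(n)$ be the smallest power of $4$ that is at least $n$.

\begin{bigthm}\label{thm:B}
Assume that at least one of the sequences $(U_n)$ and $(Z^+_r)_{r\in\mathbb N}$
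does not converge to zero in probability. Then:
\begin{itemize}
\item $U_n$ converges $\PP$-a.s.\ and in $\bbL_1$ to some $M_\infty\in\bbL_p$, with
$p>1$, and $\{M_\infty>0\}=\{0\in\Cl\}$ up to a null set;
\item for every $f$ as above, $U_n[\Phi^f_{N(n)}]\to0$ $\PP$-a.s.
\end{itemize}
\end{bigthm}

\begin{proof}[Theorem~\ref{thm:B} implies Theorem~\ref{thm:A}]
By~\eqref{eq:UW}, weak disorder implies the hypothesis of Theorem~\ref{thm:B}.
The claims about $W_\infty$ also follow from~\eqref{eq:UW}. On $\{0\in\Cl\}$, the
first $n$ steps of a path with law $w^\omega/U_{n+1}$ have law
$\mathbb Q^\omega_{n,h}$. By~\eqref{eq:moments}, the series
$\sum_nU_{n+1}[\One\{\dev>n^{3/4}\}]$ has finite mean. This gives the second item.

Now apply Theorem~\ref{thm:B} to a countable convergence-determining family of
functions $f$. Almost surely on $\{0\in\Cl\}$, the law of $B_N(\gamma\Gamma)$ under
$(w^\omega/U_{n+1})\otimes\bP$, with $N=N(n+1)$, converges to the Brownian law.
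We have $B_n(\gamma)=s^{-1/2}B_N(\gamma\Gamma)(s\,\cdot)$ with
$s=n/N\in[\frac14,1]$. The map $(s,b)\mapsto s^{-1/2}b(s\,\cdot)$ is continuous,
and it preserves the Brownian law for each $s$. Passing to subsequences along
which $s$ converges gives the third item.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

We shall repeatedly use the following way of cutting a path. Let $t\ge0$ and
suppose that $\gamma$ ends at level at least $t$. Let $\sigma_t(\gamma)$ be the
first time $k$ such that $\pi(\gamma_k)\ge t$ and $\gamma[k,|\gamma|]$ is forward.
This is the first time of minimal level after the last visit to $\{\pi<t\}$. Call
$\rho$ a \emph{$t$-head} if $\sigma_t(\rho)=|\rho|$. Cutting at $\sigma_t$ is a
bijection onto the pairs made of a $t$-head and an arbitrary forward path, and
$\gamma$ is forward if and only if its head is. A $t$-head ends in $S_t$. Hence,
for $0\le s\le t\le s+1$, it can be written as $\eta\xi$ with $\eta\in\cC_s$ and
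$\xi\in\cX$.

Bounding $w^\omega(\xi)$ by $\kappa(\xi)$, we obtain, with or without the
superscript $+$ on $Z_s$ and $Z_t$,
\begin{align}
Z_t&\le\bar g\,Z_s &&(s\le t\le s+1),\label{eq:step}\\
Z_t&\le\sum_y\sum_{x\in S_s}Z_s(y)\,g(x-y)\,Z^+_{t-\pi(x)}\circ\theta_x
&&(t\ge s+1).\label{eq:cut}
\end{align}
The last factor in~\eqref{eq:cut} is independent of $\cA_s$.

\subsection{Three Main Inputs}

\paragraph{Relaxation of annealed weights.}
Call a function $\Phi$ of finite paths \emph{$N$-regular} if, for all paths
$\zeta$ and $\rho$,
\[
|\Phi(\zeta)|\le1,\qquad |\Phi(\zeta\rho)-\Phi(\zeta)|\le\frac{|\rho|}{\sqrt N},
\qquad \Phi(\zeta)=\sum_{\rho'\in\cI}w(\rho')\Phi(\zeta\rho').
\]
The constant $1$ is $N$-regular for every $N$. The function $\Phi^f_N$ is
$N$-regular too, because $\zeta\rho\Gamma$ and $\zeta\Gamma$ stay within distance
$2|\rho|$ of each other at equal times.

\begin{lemma}\label{lem:relax}
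Let $a\ge0$ and let $\varphi$ be $\cA_a$-measurable with values in $[0,1]$. There
is a number $k(\varphi)\in[0,1]$, with $k(1)=u^+$, such that for all $m\ge0$,
$N\ge1$, all $N$-regular $\Phi$ and all $\zeta$,
\[
\Bigl|\sum_{\chi\text{ forward},\,|\chi|=m}\E[\varphi\,w^\omega(\chi)]\,
\Phi(\zeta\chi)-k(\varphi)\Phi(\zeta)\Bigr|
\leqs(1+a)^2\bigl((1+m)^{-2}+N^{-1/4}\bigr).
\]
\end{lemma}

The proof is in Section~\ref{sec:annealed}. Taking $\Phi=1$ and $N\to\infty$ shows
that $k(\varphi)=\lim_m\E[\varphi U_m^+]$.

\paragraph{The crossing martingale and the overlap estimate.}
Let $w_t^\omega(\rho)$ be the weight $w^\omega(\rho)$ with all factors $\psi(x)$,
$\pi(x)\ge t$, deleted. Let $\varphi_{t,\rho}$ be the product of the deleted
factors, in coordinates centred at the endpoint of $\rho$. If $\rho$ is a $t$-head
and $\chi$ is forward, then
\begin{equation}\label{eq:condexp}
\E[w^\omega(\rho\chi)\,|\,\cA_t]=w_t^\omega(\rho)\,\E[\varphi_{t,\rho}\,w^\omega(\chi)].
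\end{equation}

\begin{lemma}\label{lem:mart}
As $n\to\infty$, $\E[U_n|\cA_t]$ converges, uniformly in $\omega$, to
\[
M_t=\sum_{\rho\ t\text{-head}}w_t^\omega(\rho)\,k(\varphi_{t,\rho}).
\]
The family $(M_t)_{t\ge0}$ is a martingale with mean $u$, and $M_t\asymp Z_t$. The
same holds for $U_n^+,M_t^+,Z_t^+,u^+$. Under the hypothesis of
Theorem~\ref{thm:B}, the almost sure limit $M^+_\infty$ has positive mean.
\end{lemma}

\begin{proof}
By~\eqref{eq:mass}, paths of length $n$ that end below level $t$ contribute at
most $e^{h_1t-\lambda n}$, and the $t$-heads have finite total $\kappa$-weight.
The convergence therefore follows from~\eqref{eq:condexp} and
Lemma~\ref{lem:relax}. The martingale property passes to the limit. Writing heads
as $\eta\xi$ with $\eta\in\cC_t$ gives $M_t\le\bar gZ_t$. Each $\eta\in\cC_t$ is
itself a head, with $\varphi_{t,\eta}=1$, so $M_t\ge u^+Z_t$. The forward case is
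identical.

Suppose that $M_\infty^+=0$ a.s. Then $Z_r^+\to0$ a.s. By Jensen's inequality,
$\limsup_n\E[U_n^+\wedge1]\le\E[M_r^+\wedge1]$ for each $r$, so $U_n^+\to0$ in
probability. Splitting a path at its first time of minimal level gives
\[
U_n\le\sum_{\xi\in\cX,\,|\xi|\le n}\kappa(\xi)\,U^+_{n-|\xi|}\circ\theta_{X(\xi)} .
\]
Hence $\E[U_n\wedge1]\to0$ by dominated convergence, contradicting the hypothesis.
\end{proof}

From now on $r$ denotes a non-negative integer. Let $Z_{r,m}(y)$ be the
contribution of crossings of length $m$ to $Z_r(y)$, and set
\[
G_r(\eta)=1+\frac{\dev(\eta)}{\sqrt{r+1}},\qquad
\Xi_r=\sum_yZ_r(y;G_r)^2,\qquad
\Theta_r=\sum_{y,m}\sqrt{1+m}\;Z_{r,m}(y)^2 .
\]

\begin{proposition}\label{prop:overlap}
If $\E M^+_\infty>0$, then $\sup_r\E Z_r^p<\infty$ for some $p>1$, and, with the
convention $0/0=0$,
\[
\sum_r\E\Bigl[\frac{\Xi_r+\Theta_r}{Z_r}\Bigr]<\infty .
\]
\end{proposition}

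The proof is in Section~\ref{sec:overlap}. Since $Z_r\asymp M_r$ is a.s.\ bounded,
it follows that $\sum_r(\Xi_r+\Theta_r)<\infty$ a.s. For $A\ge1$, define
\begin{equation}\label{eq:local}
E_r=\Bigl\{\max_{s\le r}Z_s\le A,\ \sum_{s\le r}(\Xi_s+\Theta_s)\le A\Bigr\}\in\cA_r .
\end{equation}
Then $\sum_r\One_{E_r}(\Xi_r+\Theta_r)\le A$, and $\PP(\bigcap_rE_r)\to1$ as
$A\to\infty$. In proving almost sure statements we may therefore fix $A$ and
insert $\One_{E_r}$ in the $r$-th term of any series.

\paragraph{Martingale differences.}
For a bounded deterministic kernel $K$ on $\cC_r\times\cX$, let
\[
Y_r[K]=\sum_{\eta\in\cC_r}\sum_{\xi\in\cX}w^\omega_{r+1}(\eta\xi)K(\eta,\xi),\qquad
\Delta_r[K]=Y_r[K]-\E\bigl[Y_r[K]\,\big|\,\cA_r\bigr].
\]
This is $\cA_{r+1}$-measurable and linear in $K$.

\begin{lemma}\label{lem:ES}
If $|K(\eta,\xi)|\le(1+|\xi|)^4G(\eta)$ with $G$ bounded, then
\[
|\Delta_r[K]|\leqs Z_r[G],\qquad
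\E\bigl[\Delta_r[K]^2\,\big|\,\cA_r\bigr]\leqs\sum_yZ_r(y;G)^2 .
\]
\end{lemma}

\begin{proof}
We have $w^\omega_{r+1}(\eta\xi)\le w^\omega(\eta)\kappa(\xi)$, so the first bound
follows from~\eqref{eq:mass}. Given $\cA_r$, the variable $Y_r[K]$ is a function of
the independent variables $V(z)$, $z\in S_r$. Changing $V(z)$ changes it by at most
$\sum_yZ_r(y;G)\,b(z-y)$, where
\[
b(x)=\sum_{\xi\in\cX,\ \xi\ni x}(1+|\xi|)^4\kappa(\xi).
\]
By~\eqref{eq:mass}, $b$ is summable. The second bound follows from the
Efron--Stein inequality and Young's convolution inequality.
\end{proof}

\subsection{Expansion and Asymptotics of $U_n$}

Let $\Phi_N$ be $N$-regular for each $N\in\{1,4,16,\dots\}$. Write $N=N(n)$ and
$\bar n=\lceil\sqrt n\,\rceil^2$. Powers of $4$ are squares, so $N(\bar n)=N(n)$
and $\bar n\le N$.

Consider $\E[U_n[\Phi_N]\,|\,\cA_{r+1}]$. Paths that never reach level $r$ make an
$\cA_r$-measurable contribution. Any other path either ends below level $r+1$, or
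can be cut at $\sigma_{r+1}$. By~\eqref{eq:condexp}, these paths contribute
$Y_r[K_{r,n}]$, where, with $\varphi=\varphi_{r+1,\eta\xi}$,
\[
K_{r,n}(\eta,\xi)=
\begin{cases}
\displaystyle\sum_{\chi\text{ forward},\,|\eta\xi\chi|=n}
\E[\varphi\,w^\omega(\chi)]\,\Phi_N(\eta\xi\chi)
&\text{if $\eta\xi$ is an $(r+1)$-head},\\[2mm]
\One\{|\eta\xi|=n\}\,\E[\varphi]\,\Phi_N(\eta\xi)
&\text{if $\eta\xi$ ends below level $r+1$},\\
0&\text{otherwise}.
\end{cases}
\]
Since $U_n[\Phi_N]$ is $\cA_n$-measurable and $K_{r,n}=0$ for $r>n$,
\begin{equation}\label{eq:telescope}
U_n[\Phi_N]=\E\bigl[U_n[\Phi_N]\,\big|\,\cA_0\bigr]+\sum_r\Delta_r[K_{r,n}].
\end{equation}
By~\eqref{eq:mass}, \eqref{eq:condexp} and Lemma~\ref{lem:relax}, the first term is
$M_0\Phi_N(\varnothing)+o(1)$.

Let $L_r(\eta,\xi)=k(\varphi)$ if $\eta\xi$ is an $(r+1)$-head, and
$L_r(\eta,\xi)=0$ otherwise. Then $M_{r+1}-M_r=\Delta_r[L_r]$. We claim that
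\begin{equation}\label{eq:kernel}
\bigl|K_{r,n}(\eta,\xi)-L_r(\eta,\xi)\Phi_N(\eta)\One\{|\eta|\le n\}\bigr|
\leqs(1+|\xi|)^4\Bigl(N^{-1/4}+\bigl(1+\bigl|n-|\eta|\bigr|\bigr)^{-2}\Bigr).
\end{equation}
The left side vanishes if $n<|\eta|$. It is at most $2$ if
$|\eta|\le n\le|\eta|+|\xi|$, which suffices in that range. For larger $n$, apply
Lemma~\ref{lem:relax} with $a=|\xi|+1$ and $m=n-|\eta|-|\xi|$. Then use
$(1+m)(1+|\xi|)\ge1+n-|\eta|$ and $|\Phi_N(\eta\xi)-\Phi_N(\eta)|\le|\xi|/\sqrt N$.

In products with $L_r$, the function $\Phi_N$ is always evaluated at $\eta$.
By~\eqref{eq:kernel},
\[
K_{r,n}=L_r\Phi_N\One\{r\le\bar v\bar n\}+\sum_{i=1}^4K^{(i)}_{r,n},
\]
where all kernels vanish for $r>\bar n$, and
\begin{align*}
|K^{(1)}_{r,n}|&\leqs(1+|\xi|)^4N^{-1/4},&
|K^{(2)}_{r,n}|&\leqs(1+|\xi|)^4\bigl(1+\bigl|n-|\eta|\bigr|\bigr)^{-2},\\
K^{(3)}_{r,n}&=-L_r\Phi_N\One\{n<|\eta|\le\bar n\},&
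K^{(4)}_{r,n}&=L_r\Phi_N\bigl(\One\{|\eta|\le\bar n\}-\One\{r\le\bar v\bar n\}\bigr).
\end{align*}

\begin{proposition}\label{prop:corr}
Under the hypothesis of Theorem~\ref{thm:B},
$\sum_r\Delta_r[K^{(i)}_{r,n}]\to0$ a.s.\ as $n\to\infty$, for $i=1,\dots,4$.
\end{proposition}

The proof is in Section~\ref{sec:corr}. Together with~\eqref{eq:telescope}, it
yields, almost surely,
\begin{equation}\label{eq:expansion}
U_n[\Phi_N]=M_0\Phi_N(\varnothing)+\sum_{r\le\bar v\bar n}\Delta_r[L_r\Phi_N]+o(1).
\end{equation}

\paragraph{Convergence of $U_n$.}
For $\Phi_N=1$, \eqref{eq:expansion} reads
$U_n=M_{\lfloor\bar v\bar n\rfloor+1}+o(1)$. By Proposition~\ref{prop:overlap},
$(M_r)$ is bounded in $\bbL_p$. Hence $U_n\to M_\infty$ a.s., $M_\infty\in\bbL_p$,
and $\E M_\infty=u=\lim_n\E U_n$. Scheff\'e's lemma gives convergence in $\bbL_1$.

\paragraph{Positivity.}
Put $M(x)=M_\infty\circ\theta_x$. Decomposing $U_{n+1}$ according to the first step
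gives
\[
M(x)=\psi(x)\sum_e\kappa(e)M(x+e).
\]
So if $M$ is positive at one site of a component of $\{V<\infty\}$, it is positive
on the whole component. If $x\notin\Cl$, then all paths of positive weight from $x$
stay in a finite set, and $M(x)=0$ by~\eqref{eq:mass}. Since $\E M_\infty>0$,
ergodicity shows that a.s.\ $M(x)>0$ for some $x$. There is a.s.\ at most one
infinite component~\cite{BK}. Therefore $\{x:M(x)>0\}=\Cl$ a.s.

\subsection{Quenched Invariance Principle}

Now take $\Phi_N=\Phi^f_N$, so that $\Phi_N(\varnothing)=0$. Let $\eta\in\cC_r$
have length $m$. Optional stopping at the first renewal time of $\Gamma$ at or
after $m$ gives $\bE\Phi_N(\Gamma[0,m])=O(N^{-1/2})$. For two paths of equal
length,
\[
|\Phi_N(\eta)-\Phi_N(\eta')|\le\frac{\dev(\eta)+\dev(\eta')}{\sqrt N}.
\]
We take $\eta'=\Gamma[0,m]$ and average. By~\eqref{eq:moments},
$|\Phi_N(\eta)|\leqs(1+\sqrt m+\dev(\eta))/\sqrt N$. Since $\eta$ ends in $S_r$,
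\begin{equation}\label{eq:length}
\bigl|\bar v|\eta|-r\bigr|\leqs1+\dev(\eta).
\end{equation}
Consequently,
\begin{equation}\label{eq:Phi}
|\Phi_N(\eta)|\leqs\sqrt{\frac{r+1}N}\;G_r(\eta).
\end{equation}
Apply Doob's inequality, and Lemma~\ref{lem:ES} with $G=|\Phi_N|$. Summing over
powers of $4$,
\begin{equation}\label{eq:doob}
\sum_N\E\Bigl[\max_{R\le N}\Bigl(\sum_{r\le R}\One_{E_r}\Delta_r[L_r\Phi_N]\Bigr)^2\Bigr]
\leqs\E\sum_r\One_{E_r}\Xi_r\sum_{N\ge r}\frac{r+1}N\leqs A .
\end{equation}
The maxima therefore tend to zero a.s. Since $\bar v\bar n\le N$,
\eqref{eq:expansion} gives $U_n[\Phi^f_{N(n)}]\to0$ a.s. This proves
Theorem~\ref{thm:B}, subject to the statements whose proofs were postponed.

\section{Correction Terms}\label{sec:corr}

We prove Proposition~\ref{prop:corr}. By the remark after~\eqref{eq:local}, it is
enough to fix $A$ and show that
\[
\epsilon_{n,i}=\sum_r\One_{E_r}\Delta_r[K^{(i)}_{r,n}]\longrightarrow0\quad\text{a.s.}
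\]
For each $n$, this is a finite sum of martingale differences.

\paragraph{The $\epsilon_{n,1}$ term.}
Freedman's inequality~\cite{Fr} states the following. If martingale differences
are bounded by $R$, and their conditional variances add up to at most $\sigma^2$,
then their sum exceeds $\delta$ in absolute value with probability at most
$2\exp(-\delta^2/2(\sigma^2+R\delta))$. By Lemma~\ref{lem:ES}, we may take
$R\leqs AN^{-1/4}$ and $\sigma^2\leqs AN^{-1/2}$. Since $N\ge n$, the probabilities
$\PP(|\epsilon_{n,1}|>\delta)$ are summable in $n$ for every $\delta>0$.

\paragraph{The $\epsilon_{n,2}$ term.}
By Lemma~\ref{lem:ES} and Young's inequality in the length variable,
\[
\sum_n\E\epsilon_{n,2}^2\leqs
\E\sum_r\One_{E_r}\sum_{y,n}\Bigl(\sum_m\frac{Z_{r,m}(y)}{(1+|n-m|)^2}\Bigr)^2
\leqs\E\sum_r\One_{E_r}\Theta_r\le A .
\]

\paragraph{The $\epsilon_{n,3}$ term.}
For $m\ge1$, put
\[
\Lambda_m=\sum_r\One_{E_r}\Delta_r\bigl[L_r\Phi_{N(m)}\One\{|\eta|=m\}\bigr].
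\]
The function $N(\cdot)$ is constant on each interval $((j-1)^2,j^2]$. Hence
$\epsilon_{n,3}=-\sum_{n<m\le\bar n}\Lambda_m$. This sum has $O(\sqrt n)$ terms, so
by the Cauchy--Schwarz inequality
$\epsilon_{n,3}^2\leqs\sum_{m>n}\sqrt m\,\Lambda_m^2$. The right side is the tail
of an a.s.\ convergent series, because by Lemma~\ref{lem:ES}
\[
\sum_m\sqrt m\;\E\Lambda_m^2\leqs\E\sum_r\One_{E_r}\Theta_r\le A .
\]

\paragraph{The $\epsilon_{n,4}$ term.}
This term depends on $n$ only through $\bar n=j^2$. Let $I_{r,j}(\eta)$ be the
indicator that exactly one of the inequalities $|\eta|\le j^2$ and
$r/\bar v\le j^2$ holds. By~\eqref{eq:length}, for $\eta\in\cC_r$,
\[
\sum_jI_{r,j}(\eta)\le1+\bigl|\sqrt{|\eta|}-\sqrt{r/\bar v}\bigr|\leqs G_r(\eta).
\]
Using Lemma~\ref{lem:ES}, and $\sum_ja_j^2\le(\sum_ja_j)^2$ for $a_j\ge0$,
\[
\sum_j\E\epsilon_{j^2,4}^2\leqs\E\sum_r\One_{E_r}\sum_y\sum_jZ_r(y;I_{r,j})^2
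\leqs\E\sum_r\One_{E_r}\Xi_r\le A .
\]
Thus all four terms tend to zero a.s.\qed

\section{Proof of the Overlap Estimate}\label{sec:overlap}

In this section we assume $\E M_\infty^+>0$ and prove
Proposition~\ref{prop:overlap}. For a path $\eta$, let $T_s$ be the first time at
which it reaches a level at least $s$.

\subsection{A moment of order larger than one}

The argument follows~\cite{Jchar}. Concatenating forward crossings gives
$Z_t^+\ge\sum_yZ_r^+(y)\,Z^+_{t-\pi(y)}\circ\theta_y$ for $t\ge r+1$. Let
$t\to\infty$ along the integers. By Lemma~\ref{lem:mart} and Fatou's lemma,
$M_\infty^+\geqs\sum_yZ_r^+(y)\,M_\infty^+\circ\theta_y$. The shifted variables are
independent of $\cA_r$ and have positive mean. Hence
\[
Z_r^+\leqs\E[M_\infty^+\,|\,\cA_r].
\]
For $a\ge1$, let $\tau=\min\{r:Z_r^+>a\}$. Since $\sup_rZ_r^+<\infty$ a.s.,
\[
\delta(a):=\E[Z_\tau^+;\tau<\infty]\leqs\E[M_\infty^+;\tau<\infty]
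\longrightarrow0\qquad(a\to\infty).
\]
Let $\phi(t)=\sup_{s\le t}\E(Z_s^+)^p$, which is finite by~\eqref{eq:mass}.
By~\eqref{eq:step}, $Z_\tau^+\le\bar ga$, and $Z_t^+\le\bar g^2a$ on
$\{\tau>t-1\}$. For $r\le t-1$, \eqref{eq:cut} and Jensen's inequality give
$\E[(Z_t^+)^p|\cA_r]\le(\bar gZ_r^+)^p\phi(t)$. We use this on $\{\tau=r\}$ and
obtain
\[
\phi(t)\le(\bar g^2a)^p+\bar g^p(\bar ga)^{p-1}\delta(a)\,\phi(t).
\]
Choose $a$ with $\bar g\delta(a)\le\frac14$. Then choose $p>1$ so close to $1$ that
the coefficient of $\phi(t)$ on the right is at most $\frac12$. It follows that
$\sup_t\E(Z_t^+)^p<\infty$. By~\eqref{eq:cut} with $s=0$, also
$\sup_r\E Z_r^p<\infty$.

\subsection{Entropy controls the overlap}

The function $H(t)=\E[M_t^+\log M_t^+]$ is non-decreasing, and it is bounded by the
previous step. By~\eqref{eq:step}, $M_{t+1}^+\leqs M_t^+$. On a bounded subset of
$[0,\infty)$ we have $x\log x-x+1\geqs(x-1)^2$. Applying this to
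$x=M_{t+1}^+/M_t^+$ gives
\[
H(t+1)-H(t)\geqs\E\Bigl[\frac{\Var(M_{t+1}^+\,|\,\cA_t)}{M_t^+}\Bigr].
\]
Fix $y\in S_t$. Every term of $M_{t+1}^+$ is non-decreasing in $\psi(y)$, so its
conditional covariance with $\psi(y)$ is non-negative. The heads $\eta e_1$, with
$\eta$ a forward crossing in $\cC_t$ ending at $y$, contribute
$u^+\kappa(e_1)Z_t^+(y)\psi(y)$. Thus
\[
\operatorname{Cov}(M_{t+1}^+,\psi(y)\,|\,\cA_t)\geqs Z_t^+(y).
\]
The variables $\psi(y)-\E\psi(y)$ are orthogonal and have a fixed positive
variance. Bessel's inequality therefore gives
$\Var(M_{t+1}^+|\cA_t)\geqs\sum_yZ_t^+(y)^2$. Define
\[
J(t)=\E\Bigl[\frac{\sum_yZ_t^+(y)^2}{Z_t^+}\Bigr],\qquad
J_0=1,\qquad J_l=\sup_{l-1<t\le l}J(t)\quad(l\ge1).
\]
We have shown that $J_l\leqs H(l+1)-H(l-1)$ for $l\ge1$. Hence
\begin{equation}\label{eq:Jsum}
\sum_lJ_l<\infty .
\end{equation}

\subsection{Inserting the deviation}\label{sub:dev}

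For $G\ge0$ on $\cC_r$, put
\[
\|G\|_r=\Bigl(\E\Bigl[\frac{\sum_yZ_r(y;G)^2}{Z_r}\Bigr]\Bigr)^{1/2}.
\]
This functional is monotone, homogeneous and subadditive. Our aim is to show that
$\sum_r\|G_r\|_r^2<\infty$.

\begin{lemma}\label{lem:decouple}
Let $0\le s\le r$ be integers, and let $G(\eta)$ depend only on $\eta[0,T_s]$. Then
\[
\|G\|_r^2\leqs\E Z_s[G^2]\;J_{r-s}.
\]
\end{lemma}

\begin{proof}
If $s=r$, use $\sum_yZ_r(y;G)^2\le Z_r[G]^2\le Z_r\,Z_r[G^2]$. If $s<r$, cut the
crossings at $\sigma_s$. For $x\in S_s$, let $\mathcal Z_x(y)$ be the total weight
of forward paths from $x$ that first reach level $r$ at their endpoint $y$. Let
$\mathcal Z_x=\sum_y\mathcal Z_x(y)$. With $\rho$ running over the $s$-heads that
stay below level $r$, we have the exact identities
\[
Z_r(y;G)=\sum_\rho w^\omega(\rho)G(\rho)\mathcal Z_{X(\rho)}(y),\qquad
Z_r=\sum_\rho w^\omega(\rho)\mathcal Z_{X(\rho)} .
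\]
We first apply the Cauchy--Schwarz inequality, which removes the denominator $Z_r$.
Only then do we bound the weight of the part of $\rho$ after $T_s$ by $\kappa$:
\begin{align*}
\frac{\sum_yZ_r(y;G)^2}{Z_r}
&\le\sum_\rho w^\omega(\rho)G(\rho)^2\,
\frac{\sum_y\mathcal Z_{X(\rho)}(y)^2}{\mathcal Z_{X(\rho)}}\\
&\le\sum_{x'}\sum_{x\in S_s}Z_s(x';G^2)\,g(x-x')\,
\frac{\sum_y\mathcal Z_x(y)^2}{\mathcal Z_x}.
\end{align*}
The last fraction is independent of $\cA_s$, and its mean is
$J(r-\pi(x))\le J_{r-s}$.
\end{proof}

We also need an annealed estimate. For integers $0\le s'<s$,
\begin{equation}\label{eq:six}
\sum_{\eta\in\cC_s}w(\eta)\dev(\eta[T_{s'},T_s])^6\leqs(s-s')^3 .
\end{equation}
To see this, cut at $\sigma_{s'}$ and write $\eta=\eta'\xi\chi$, with
$\eta'\in\cC_{s'}$ and $\xi\in\cX$. Then $w(\eta)\le w(\eta')\kappa(\xi)w(\chi)$,
and the deviation is at most $2|\xi|+\dev(\chi)$. The weights $w(\eta')$ add up to
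$\E Z_{s'}\leqs1$. The path $\chi$ is a forward crossing in $\cC_t$, for some
$t\in(0,s-s']$ determined by $\eta'\xi$. It is therefore a bridge, and
$w(\chi)=\bP(\Gamma[0,\tau_t]=\chi)$. Now~\eqref{eq:six} follows
from~\eqref{eq:mass} and~\eqref{eq:moments}.

Set $l_{-1}=0$. For $i\ge0$, choose an integer $l_i\in[2^i,2^{i+1})$ that minimizes
$J_l$ on this interval. By~\eqref{eq:Jsum},
\begin{equation}\label{eq:dyadic}
\sum_{i\ge-1}2^iJ_{l_i}<\infty .
\end{equation}
Fix $r\ge1$ and let $s_i=\max(r-l_i,0)$. For the indices $i\ge-1$ with $l_i<r$, put
\[
D_i(\eta)=\dev(\eta[T_{s_{i+1}},T_{s_i}]),\qquad a_i=(2^ir)^{1/4}.
\]
These indices satisfy $2^i\le r$, so $\sum_ia_i\leqs\sqrt r$. Moreover
$\dev(\eta)\le\sum_iD_i$ and $D_i\le a_i+D_i^3/a_i^2$. Consequently,
\[
G_r\leqs1+\sum_i\frac{D_i^3}{2^{i/2}\,r}.
\]
Lemma~\ref{lem:decouple} with $s=0$ gives $\|1\|_r^2\leqs J_r$. With $s=s_i$, and
in view of~\eqref{eq:six}, it gives $\|D_i^3\|_r^2\leqs2^{3i}J_{l_i}$. Hence, by the
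Cauchy--Schwarz inequality,
\[
\|G_r\|_r^2\leqs J_r+\Bigl(\sum_{i:\,2^i\le r}\frac{2^i}r\sqrt{J_{l_i}}\Bigr)^2
\leqs J_r+\sum_{i:\,2^i\le r}\Bigl(\frac{2^i}r\Bigr)^{3/2}J_{l_i}.
\]
Since $\sum_{r\ge2^i}(2^i/r)^{3/2}\leqs2^i$, \eqref{eq:Jsum} and~\eqref{eq:dyadic}
yield
\begin{equation}\label{eq:Xi}
\sum_r\E[\Xi_r/Z_r]=\sum_r\|G_r\|_r^2<\infty .
\end{equation}

\subsection{Inserting the length}

Let $r\ge1$. The \emph{skeleton} of $\eta\in\cC_r$ is the sequence
$y_s=\eta_{T_s}\in S_s$, $0\le s\le r$. Fix the environment and a skeleton of
positive weight. Under the normalized weights $w^\omega$, the pieces
$\eta[T_s,T_{s+1}]$ are independent.

Prefixing the loop $(y_s,y_s-e_1,y_s)$ to the $s$-th piece is an injective map. It
preserves the skeleton, adds $2$ to the length, and multiplies the weight by
\[
\varrho_s=\kappa(e_1)\kappa(-e_1)\psi(y_s)\psi(y_s-e_1).
\]
So the law of the length of this piece has no atom larger than $1/(1+\varrho_s)$.
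The Kolmogorov--Rogozin inequality~\cite{Ro} states that a sum of independent
integer-valued variables, whose largest atoms are $p_s$, has no atom larger than
$C(\sum_s(1-p_s))^{-1/2}$.

Choose $\delta>0$ with $p_0=\PP(\psi(0)\ge\delta)>0$. Call a skeleton \emph{bad} if
fewer than $p_0^2r/4$ even indices $s<r$ satisfy
$\min(\psi(y_s),\psi(y_s-e_1))\ge\delta$. Let $Z_r^{\rm bad}$ be the total weight
of crossings with a bad skeleton. For all other skeletons the atoms of the total
length are $O(r^{-1/2})$. Thus
\[
Z_{r,m}(y)\le Cr^{-1/2}Z_r(y)+Z_r^{\rm bad}.
\]
For even $s$ the sites $y_s\in S_s$ and $y_s-e_1\in S_{s-1}$ are all distinct. A
fixed skeleton is therefore bad with probability at most $e^{-cr}$. This event is
decreasing in $\psi$, whereas $w^\omega(\eta)$ is increasing. By Harris' inequality,
$\E Z_r^{\rm bad}\le e^{-cr}\E Z_r\leqs e^{-cr}$.

If $C_0$ is large, \eqref{eq:mass} gives
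$\sum_{m>C_0r}\sqrt{1+m}\sum_yZ_{r,m}(y)\leqs e^{-r}$. Splitting $\Theta_r$ at
$m=C_0r$, we find
\[
\Theta_r\leqs\sum_yZ_r(y)^2+\sqrt r\,Z_rZ_r^{\rm bad}+e^{-r}Z_r .
\]
The first term is at most $\Xi_r$. Dividing by $Z_r$ and using~\eqref{eq:Xi}, we
obtain $\sum_r\E[\Theta_r/Z_r]<\infty$. This completes the proof of
Proposition~\ref{prop:overlap}.\qed

\section{Annealed Estimates}\label{sec:annealed}

\subsection{Proof of Lemma~\ref{lem:gap}}

We use successive attempts at regeneration, as in~\cite{SZ}. For $s\in(0,1)$, let
$\mathsf U(s)=\sum_ns^nu_n$ and $\mathsf H(s)=\sum_ns^nu_n^+$. Let $\mathsf P_s$ be
the probability measure $s^{|\gamma|}w(\gamma)/\mathsf U(s)$ on all finite paths.
Constants below do not depend on $s$. A \emph{record time} is a time at which the
level is strictly larger than at all earlier times.

Condition on $\gamma$ beginning with a path $\eta$ that is trivial or ends at a
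record time, and let $t$ be the height of $\eta$. The paths for which $|\eta|$ is a
renewal time have total weight $s^{|\eta|}w(\eta)\mathsf H(s)$. Every other path
has the form $\eta\xi\chi$, where we cut at $\sigma_t$ if $\gamma$ ends at level at
least $t$, and take $\chi=\varnothing$ otherwise. Here $\xi\in\cX$ contains the
first return below level $t$, the path $\chi$ is forward, and
$w(\eta\xi\chi)\le w(\eta)\kappa(\xi)w(\chi)$. By~\eqref{eq:mass},
\begin{equation}\label{eq:attempt}
\mathsf P_s(\text{no renewal at }|\eta|,\ |\xi|=m\,|\,\eta)
\leqs e^{-\lambda m}\,\mathsf P_s(\text{renewal at }|\eta|\,|\,\eta).
\end{equation}
In particular the conditional probability of renewal is at least some $c_0>0$.
For $\eta=\varnothing$, this says that $\mathsf U(s)\leqs\mathsf H(s)$.

Let $R_1$ be the first positive record time. Let $R_{i+1}$ be the first record time
after the first return below the level of $\gamma_{R_i}$. Times that do not exist
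are set to $\infty$. The first positive renewal time, if there is one, is one of
the $R_i$. With $\eta=\gamma[0,R_i]$, the gain in level from $R_i$ to $R_{i+1}$ is
at most $|\xi|+1$. By~\eqref{eq:attempt}, for small $\varepsilon>0$,
\begin{multline*}
\mathsf E_s\bigl[e^{\varepsilon(\pi(\gamma_{R_{i+1}})-\pi(\gamma_{R_i}))};
R_{i+1}<\infty\,\big|\,\gamma[0,R_i]\bigr]\\
\le1-c_0+C\sum_me^{-\lambda m}\bigl(e^{\varepsilon(m+1)}-1\bigr)\le1-\frac{c_0}2 .
\end{multline*}
Let $\cN'$ be the set of non-trivial paths in $\cN$ that end at a record time.
These are the possible values of $\gamma$ stopped at its first positive renewal
time. Iterating the last bound and summing over $i$, we get
\[
\frac{\mathsf H(s)}{\mathsf U(s)}\sum_{\eta\in\cN'}s^{|\eta|}w(\eta)
e^{\varepsilon\pi(X(\eta))}\leqs1 .
\]
Letting $s\uparrow1$ gives
$\sum_{\eta\in\cN'}w(\eta)e^{\varepsilon\pi(X(\eta))}<\infty$. Paths of length $n$
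and height at most $\lambda n/(2h_1)$ have total weight at most $e^{-\lambda n/2}$.
Hence the length has exponential tails on $\cN'$.

Now split $\gamma\in\cN$ as $\gamma'\xi$ at its first time of maximal level, so
that $\xi$ has height at most $0$. The case $\gamma'=\varnothing$ is covered
by~\eqref{eq:mass}. Otherwise $\gamma'=\eta\rho$, with $\eta\in\cN'$ and $\rho$
forward. Either $\eta=\gamma$, or $|\eta|$ is not a renewal time of $\gamma$. In
both cases the height of $\rho$ is at most $|\xi|$. The paths with
$(|\eta|,|\rho|,|\xi|)=(a,b,m)$ thus have total weight at most
\[
Ce^{-ca}\min\bigl(1,e^{h_1m-\lambda b}\bigr)e^{-\lambda m}\leqs e^{-c'(a+b+m)},
\]
where we used $\min(1,x)\le x^\vartheta$ with $\vartheta>0$ small. This proves the
first claim.

For $(z,\mu)$ near $(0,0)$, the renewal decomposition now shows that the series
\[
\sum_\gamma w(\gamma)e^{z\cdot X(\gamma)-\mu|\gamma|}
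=\sum_ne^{-(\lambda+\mu)n}Q_n(h+z)
\]
converges if and only if
$F(z,\mu)=\sum_{\rho\in\cI}w(\rho)e^{z\cdot X(\rho)-\mu|\rho|}<1$. The function $F$
is analytic near $(0,0)$ and strictly decreasing in $\mu$. Taking $z=0$ gives
$F(0,0)=1$. For small $z$, it follows that $\mu=\lambda(h+z)-\lambda(h)$ is the
solution of $F(z,\mu)=1$. Implicit differentiation gives the formulas for $v$ and
$\Sigma$. Irreducible bridges have positive height, so $\bar v\in(0,1]$.

If $\Sigma\alpha=0$, then $\alpha\cdot(X(\rho)-|\rho|v)=0$ for every bridge $\rho$.
The paths $e_1$ and $e_1e_1ee_1e_1$ are bridges for every unit step $e$. Hence
$\alpha\cdot e=\alpha\cdot v$ for all $e$, which forces $\alpha=0$.\qed

\subsection{Proof of Lemma~\ref{lem:relax}}

Let $b=N^{1/4}$. Let $\tau'$ be the first renewal time of $\Gamma$ that is at least
$m-b$, and let $\tau=\max(\tau_a,\tau')$. Put $u_l^+=0$ for $l<0$, and
\[
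\hat\varphi=\frac{\E[\varphi\,w^\omega(\Gamma[0,\tau_a])]}{w(\Gamma[0,\tau_a])}\in[0,1],
\qquad k(\varphi)=u^+\,\bE\hat\varphi .
\]
Consider the forward paths of length $m$ that have a renewal at a time at least
$m-b$ and at a level at least $a$. Split them at the first such renewal. The first
part is a possible value of $\Gamma[0,\tau]$, and its weight $w$ is the probability
of that value. The second part is an arbitrary forward path of the remaining
length, which is at most $b$. Since $\varphi$ is $\cA_a$-measurable, these paths
contribute
\[
\bE\bigl[\hat\varphi\,u^+_{m-\tau}\,\Phi(\zeta\,\Gamma[0,\tau])\bigr]+O(b/\sqrt N).
\]
The other forward paths have total weight $u_m^+-\bE u^+_{m-\tau}$.
By~\eqref{eq:renewal}, \eqref{eq:moments} and the bound on delays,
\begin{align*}
\bE|u^+_{m-\tau}-u^+|&\leqs\bE e^{-c(m-\tau_a)_+}+\bE e^{-c(m-\tau')_+}\\
&\leqs e^{-cm/2}+\bP(\tau_a>m/2)+e^{-c'b}
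\leqs\frac{(1+a)^2}{(1+m)^2}+N^{-1/4}.
\end{align*}
Finally, $\Phi(\zeta\,\Gamma[0,\cdot])$ is a bounded martingale along the renewal
times. By optional stopping,
\[
\bE[\hat\varphi\,\Phi(\zeta\,\Gamma[0,\tau])]
=\bE[\hat\varphi\,\Phi(\zeta\,\Gamma[0,\tau_a])]
=\Phi(\zeta)\,\bE\hat\varphi+O(\bE\tau_a/\sqrt N).
\]
Adding up the errors proves the lemma.\qed

\section{Two Complements}\label{sec:compl}

\subsection{Weak disorder without a second moment}

We prove Proposition~\ref{prop:example}. We use Sinai's expansion~\cite{Si}, as
in~\cite{IV13}, but we estimate it in $\bbL_p$ with $p<2$. Fractional moment
criteria of this kind are known for directed polymers; see~\cite{ED,Jllt}.

Fix $1+2/d<p<q<2$ and $\beta=1$. Let $\psi(0)=1$ with probability $K^{-q}$, and
$\psi(0)=1/K$ otherwise. With $\bar\psi=\psi(0)/\E\psi(0)$,
\begin{equation}\label{eq:K}
\|\bar\psi-1\|_p\to0,\qquad \E\bar\psi^2\to\infty\qquad(K\to\infty).
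\end{equation}
Take $h=(h_1,\dots,h_1)$, with $h_1$ large depending on $K$. Then
$e^\lambda\ge Q_1(h)\ge e^{h_1}/(2K)$, so $h$ is supercritical. Levels are now
integers.

An irreducible bridge of length $n\ge2$ has some height $r\ge2$. It crosses each of
the first $r-1$ gaps between levels at least three times, so $n\ge3r-2\ge2r$.
By~\eqref{eq:mass}, such bridges of length $n$ have total $\kappa$-weight at most
$(2Ke^{-h_1/2})^n$. Hence, as $h_1\to\infty$, we have $w(e_i)\to1/D$ for each $i$,
and
\begin{equation}\label{eq:delta}
\delta:=\sum_{\rho\in\cI}|\rho|^D\|w^\omega(\rho)-w(\rho)\|_p\le\|\bar\psi-1\|_p+o(1).
\end{equation}

Let $t^\omega(z)$ be the total weight of bridges from $0$ to $z$, and let
$t(z)=\E t^\omega(z)$. Then $Z_r^+=\sum_{\pi(z)=r}t^\omega(z)$, and $t(z)$ is the
probability that $\Gamma$ has a renewal at $z$. In particular
$\sum_{\pi(z)=r}t(z)\le1$.

Uniformly in large $h_1$, outside an event of probability $Ce^{-cr}$, the first
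$\lfloor r/2\rfloor$ pieces of $\Gamma$ have total height at most $r$ and include at
least $r/4-1$ single steps. Given everything else, the directions of the single
steps are independent and uniform on $\{e_1,\dots,e_D\}$, and they do not affect the
levels. The local bound for the multinomial law gives
$t(z)\le C(1+\pi(z))^{-d/2}$. Since $p>1+2/d$, we get $\|t\|_{\ell^p}\le C_*$ for all
large $h_1$, where $C_*$ depends only on $d$ and $p$.

Telescoping the product over irreducible pieces gives
\begin{equation}\label{eq:sinai}
t^\omega(z)=t(z)+\sum_{\rho\in\cI}\sum_xt^\omega(x)
\bigl(w^{\theta_x\omega}(\rho)-w(\rho)\bigr)\,t(z-x-X(\rho)).
\end{equation}
Fix $\rho$, and restrict $x$ to one of the $|\rho|^D$ residue classes modulo
$|\rho|$. The translates of $\rho$ then use disjoint sets of sites. If finitely
many such $x$ are listed by increasing level, the summands are martingale
differences. The von Bahr--Esseen inequality~\cite{vBE} states that
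$\E|\sum_id_i|^p\le2\sum_i\E|d_i|^p$ for martingale differences and $1\le p\le2$.
Hence, for bounded deterministic $a$ supported on finitely many levels,
\begin{multline}\label{eq:vbe}
\Bigl\|\sum_xa(x)t^\omega(x)\bigl(w^{\theta_x\omega}(\rho)-w(\rho)\bigr)\Bigr\|_p\\
\le2|\rho|^D\|w^\omega(\rho)-w(\rho)\|_p
\Bigl(\sum_x|a(x)|^p\,\E t^\omega(x)^p\Bigr)^{1/p}.
\end{multline}
Let $\mathcal T_R=(\sum_{\pi(z)\le R}\E t^\omega(z)^p)^{1/p}$, which is finite
by~\eqref{eq:mass}. Minkowski's inequality, \eqref{eq:sinai} and~\eqref{eq:vbe} give
$\mathcal T_R\le C_*(1+2\delta\mathcal T_R)$.

By~\eqref{eq:K} and~\eqref{eq:delta}, we can choose first $K$ and then $h_1$ so
that $4C_*\delta\le1$ and $Dw(e_1)^2\,\E\bar\psi^2>1$. Then $\mathcal T_R\le2C_*$
for all $R$. Summing~\eqref{eq:sinai} over $\pi(z)=r$ and applying~\eqref{eq:vbe}
with $|a|\le1$ gives $\|Z_r^+\|_p\le1+4C_*\delta\le2$. Since $\E Z_r^+\geqs u^+$, the
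sequence $Z_r^+$ does not tend to zero in probability. Theorem~\ref{thm:B}
and~\eqref{eq:UW} now show that weak disorder holds.

On the other hand, keeping only directed paths and diagonal terms,
\[
\E M_\infty^2\ge\E M_r^2\geqs\E Z_r^2\ge\bigl(Dw(e_1)^2\,\E\bar\psi^2\bigr)^r
\longrightarrow\infty .
\]
Since $W_\infty\geqs M_\infty\circ\theta_{e_1}$, we conclude that
$\E W_\infty^2=\infty$.\qed

\subsection{Directed polymers}

Let $S$ be simple random walk on $\Z^d$, with law $P$ and expectation $E$. Let
$(\omega_{k,x})$ be i.i.d.\ and non-degenerate, with all exponential moments
finite. Fix $\beta>0$, and put
\[
\zeta_{k,x}=\frac{e^{\beta\omega_{k,x}}}{\E e^{\beta\omega_{k,x}}},\qquad
W_n=E\prod_{k=1}^n\zeta_{k,S_k}.
\]
The polymer measure is $W_n^{-1}\prod_{k=1}^n\zeta_{k,S_k}\,dP$.

\begin{bigthm}\label{thm:C}
If $\lim_nW_n>0$ a.s., then, for almost every environment, the law of
$(S_{nt}/\sqrt n)_{t\in[0,1]}$ under the polymer measure converges weakly to that of
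Brownian motion with covariance $d^{-1}\mathrm{Id}$.
\end{bigthm}

\begin{proof}
Junk and Lacoin~\cite{JLtail} proved that, under these assumptions,
$\sup_n\E W_n^p<\infty$ for some $p>1$. We use the previous notation with $v=0$ and
$T_s=s$. Let $\cA_r$ be generated by the environment at times before $r$, and set
\[
Z_r(y;G)=E\Bigl[G(S[0,r])\One\{S_r=y\}\prod_{k=1}^{r-1}\zeta_{k,S_k}\Bigr],\qquad
J_r=\E\Bigl[\frac{\sum_yZ_r(y)^2}{Z_r}\Bigr].
\]
For $r\ge1$ we have $Z_r=W_{r-1}$. Let $I=\sum_yZ_r(y)^2/Z_r^2$ and
\[
\Delta=\frac{W_r}{W_{r-1}}-1=\sum_y\frac{Z_r(y)}{Z_r}(\zeta_{r,y}-1).
\]
Conditionally on $\cA_r$, we have $\E\Delta^2\asymp I$ and $\E\Delta^4\leqs I$. By
the Cauchy--Schwarz inequality, still conditionally,
\[
\E[(1+\Delta)\log(1+\Delta)-\Delta]\ge\E\frac{\Delta^2}{2+|\Delta|}
\ge\frac{(\E\Delta^2)^2}{\E[\Delta^2(2+|\Delta|)]}\geqs I .
\]
So $J_r\leqs\E[W_r\log W_r]-\E[W_{r-1}\log W_{r-1}]$, and~\eqref{eq:Jsum} holds.

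The Markov property at time $s$ and the Cauchy--Schwarz inequality give
Lemma~\ref{lem:decouple}, in the form $\|G\|_r^2\le E[G^2]J_{r-s}$.
Estimate~\eqref{eq:six} is Doob's inequality for $S$. The rest of
Section~\ref{sub:dev} applies unchanged, so $\sum_r\Xi_r<\infty$ a.s.

For $f$ as before and a path $\eta$ of length $r\le N$, put
\[
\Phi_N(\eta)=E[f(B_N(S))\,|\,S[0,r]=\eta]-Ef(B_N(S)).
\]
Resampling the first $r$ steps shows that~\eqref{eq:Phi} holds. For $n\le N$,
\[
E\Bigl[f(B_N(S))\prod_{k=1}^n\zeta_{k,S_k}\Bigr]-W_n\,Ef(B_N(S))
=\sum_{r=1}^n\sum_yZ_r(y;\Phi_N)(\zeta_{r,y}-1).
\]
The $r$-th term is a martingale difference with conditional variance
$O((r+1)\Xi_r/N)$. Localize by $\{\sum_{s\le r}\Xi_s\le A\}$. As
in~\eqref{eq:doob}, the maximum of the absolute value of this sum over $n\le N$
tends to zero a.s.\ along powers of $4$. Divide by $W_n$, take $N=N(n)$ and use
Donsker's theorem. The rescaling argument at the end of Section~\ref{sub:basic}
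completes the proof.
\end{proof}

\end{document}
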